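# The optimal χ-bounding function of grounded L-graphs is quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum chromatic number of a grounded L-graph with clique number $k$ is $\Theta(k^2)$. The best previous bounds were $\Omega(k\log k)$ and $17k^4$.

## 1. Introduction

A *grounded L-shape* consists of a vertical segment rising from the $x$-axis and a horizontal segment running to the right from its top. A *grounded L-graph* is the intersection graph of a finite family of such shapes. Let $f(k)$ be the maximum chromatic number of a grounded L-graph with clique number at most $k$.

**Previous results.** McGuinness [7] proved that $f(k)=2^{O(4^k)}$. Davies, Krawczyk, McCarty and Walczak [2] improved this to $f(k)\le 17k^4$. Circle graphs are grounded L-graphs, so constructions of Kostochka [5] and Davies [1] give $f(k)=\Omega(k\log k)$; specifically, $f(k)\ge k(\ln k-2)$ by [1]. For circle graphs this order of growth is tight [1]. To our knowledge, these were the best bounds on $f$.

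**New results.** We improve both bounds and determine the order of growth of $f$.

**Theorem 1.** *For every integer $k\ge1$,*
$$\binom{k+1}{2}\;\le\; f(k)\;\le\; 4025\,\big\lceil k^{1/3}\big\rceil^{6}.$$
*In particular, $f(k)=\Theta(k^2)$.*

We have not optimized the constant.

If mirror images of L-shapes are also allowed, the two orientations can be colored separately. Moreover, grounded L-graphs are grounded segment graphs, and hence outer-1-string graphs ([8]; see [4]). This gives the following.

**Corollary 2.** *The optimal χ-bounding function for intersection graphs of grounded L-shapes and their mirror images is $\Theta(k^2)$. For grounded segment graphs and for outer-1-string graphs, it is at least $\binom{k+1}2$.*

For these classes too, the lower bound recorded in [2] is $\Omega(k\log k)$. The lower bound $\binom{k+1}2$ was known for interval filament graphs [6], a class incomparable with grounded L-graphs [2].

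**Method and credit.** The lower bound is a short recursive construction. The upper bound uses the pillar method of Davies and McCarty [3]: repeatedly cut the ground line at some points, color the shapes that are cut, and control the number of colors seen from each remaining piece. We also use Davies's coloring by ranks [1] and the partition into flat subfamilies from [2].

Flat subfamilies can require $\Omega(k\log k)$ colors, and there may be $k$ of them, so we cannot afford to color them separately. Instead we handle about $k^{1/3}$ of them at a time. Each receives $O(k)$ colors of its own, and the remaining vertices use a shared palette. The sharing is made possible by two ways of extending shapes to the right (Lemmas 6 and 7) and by a deliberately unbalanced ordering of the pillars.

## 2. Notation and the lower bound

We identify vertices with shapes. The shape $v$ has corner $(\ell(v),h(v))$, and its horizontal segment projects onto $p(v)=[\ell(v),r(v)]$. We say that $v$ *starts in* a set $S$ if $\ell(v)\in S$. As in [2], a small perturbation lets us assume that all interval endpoints are distinct and all heights are distinct.

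Write $u\prec v$ if $\ell(u)<\ell(v)$ and $h(u)<h(v)$. Chains and antichains always refer to this partial order. Write $u\to v$ if $u\prec v$ and $\ell(v)\in p(u)$. Then $u$ and $v$ are adjacent exactly when $u\to v$ or $v\to u$. Thus antichains are independent, and a chain whose intervals share a point is a clique.

**Proof of the lower bound.** We construct a family $F_k$ with clique number at most $k$ and chromatic number at least $K=\binom{k+1}2$. Let $F_1$ be a single shape.

For $k\ge2$, put $M=K^k+1$. For $1\le i\le M$ and $1\le j\le k$, define $v_{i,j}$ by
$$\ell(v_{i,j})=-(k-j)M-i,\qquad h(v_{i,j})=i-\frac{j}{2k},\qquad r(v_{i,j})=i+\frac{j}{2k}.$$
All these intervals contain $0$, and $v_{i,j}\prec v_{i',j'}$ if and only if $i<i'$ and $j<j'$. Hence these shapes have clique number at most $k$, and each row $Q_i=\{v_{i,1},\dots,v_{i,k}\}$ is independent.

For each $i$, add a copy $F^i$ of $F_{k-1}$ whose intervals lie in $(i-\frac12,i)$ and whose heights lie in $(i,i+\frac12)$. This is possible because adjacency depends only on the order of the endpoints and the order of the heights. Each vertex of $F^i$ has exactly $Q_i$ as its neighborhood outside $F^i$. So the resulting family $F_k$ has clique number at most $k$.

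Consider a proper coloring of $F_k$ with at most $K$ colors. By the choice of $M$, there are $i<i'$ such that $v_{i,j}$ and $v_{i',j}$ have the same color for every $j$. Since $v_{i,j}$ is adjacent to $v_{i',j'}$ whenever $j<j'$, the row $Q_i$ receives $k$ different colors. The copy $F^i$ receives at least $\binom k2$ other colors. So all $K$ colors are used. ∎

The rest of the paper proves the upper bound.

## 3. Three combinatorial lemmas

For a vertex set $Y$ and $v\in Y$, the *rank* $\beta_Y(v)$ is the maximum size of a chain in $Y$ whose first (smallest) member is $v$. Vertices of equal rank form an antichain. The following is a form of [1, Lemma 3].

**Lemma 3.** *Let $\kappa\in\{\ell,h\}$. Suppose that $v_1,\dots,v_t\in Y$ have strictly increasing $\kappa$ and strictly decreasing $\beta_Y$. Then $Y$ contains a chain $v_1=z_1\prec\dots\prec z_t$ with $\kappa(z_t)\le\kappa(v_t)$.*

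*Proof.* Let $\kappa'$ be the other member of $\{\ell,h\}$. We construct the chain while maintaining $\kappa(z_j)\le\kappa(v_j)$ and $\beta_Y(z_j)\ge\beta_Y(v_j)$.

If $z_j\prec v_{j+1}$, take $z_{j+1}=v_{j+1}$. Otherwise $\kappa'(z_j)>\kappa'(v_{j+1})$. Choose $z_{j+1}\succ z_j$ in $Y$ with $\beta_Y(z_{j+1})=\beta_Y(z_j)-1\ge\beta_Y(v_{j+1})$. Then $v_{j+1}\not\prec z_{j+1}$ and $\kappa'(z_{j+1})>\kappa'(v_{j+1})$, so $\kappa(z_{j+1})<\kappa(v_{j+1})$. ∎

We often have a sequence with increasing $\kappa$ that splits into consecutive runs, each satisfying Lemma 3 for its own set $Y$. To *straighten* the sequence is to replace each run by the resulting chain. This preserves the length and the first term. The values of $\kappa$ remain increasing and stay within their original range.

**Lemma 4.** *Let finitely many distinct points of $\mathbb R$ be labeled using at most $n$ labels from a linearly ordered set. Suppose that every left-to-right sequence of points with strictly increasing labels has at most $t$ terms. Then one can select at most $tn$ of the points so that every interval avoiding the selected points contains at most $t$ different labels.*

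*Proof.* Classify the points by the length of the longest such sequence ending at them. This gives at most $t$ sequences with non-increasing labels. In each of them, select the leftmost point of each label. An interval avoiding the selected points contains at most one label from each sequence. ∎

Let $B$ be a finite subset of an open interval $S$, arranged in a binary search tree. Each $c\in B$ has a *window* $W(c)$. The root has window $S$, and the left and right children of $c$ have as windows the left and right components of $W(c)\setminus\{c\}$. Points of equal depth have disjoint windows. An interval in $S$ that meets $B$ contains a unique point $c\in B$ of least depth, and it lies in $W(c)$.

**Lemma 5.** *If $|B|<\binom{m+n}{m}$, the tree can be chosen so that every component of $S\setminus B$ lies in the windows of at most $m$ points to its left and at most $n$ points to its right. In particular, at most $m+n$ different depths occur.*

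*Proof.* There is nothing to prove if $B$ is empty, which is the case if $m=0$ or $n=0$. Otherwise, by Pascal's identity, we can choose a root with fewer than $\binom{m+n-1}{m}$ points to its left and fewer than $\binom{m+n-1}{m-1}$ points to its right. Apply induction with parameters $(m,n-1)$ on the left and $(m-1,n)$ on the right. ∎

## 4. Levels and extended intervals

Fix an integer $s\ge2$, put
$$\omega=s^3,$$
and consider a family with clique number at most $\omega$. It suffices to color it with $4025\,\omega^2$ colors: for $k\ge2$ we then take $s=\lceil k^{1/3}\rceil$, and the case $k=1$ is trivial.

Say that $u$ *spans* $v$ if $u\prec v$ and $r(u)>r(v)$. This relation is transitive. The *level* $\lambda(v)$ is one plus the maximum size of a chain all of whose members span $v$. Such a chain forms a clique with $v$, so $1\le\lambda(v)\le\omega$. If $u_1\prec\dots\prec u_t$ all span $v$, then $\lambda(v)\ge\lambda(u_1)+t$.

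Divide the levels into $s^2$ blocks of $s$ consecutive levels. **We will color each block with $4025\,s\omega$ colors.** From now on, all vertices belong to one fixed block $V$, whose levels we denote by $V_1,\dots,V_s$. The inequality above gives two facts.

* **(F)** If $u\prec v$ belong to the same level, then $r(u)<r(v)$.
* **(B)** A chain whose members all span a given vertex has at most $s-1$ members.

Property (F) is called flatness in [2].

**Lemma 6.** *There are numbers $e(v)>r(v)$, defining intervals $p^*(v)=[\ell(v),e(v)]$, such that the following hold within each level.*

1. *If $h(u)\le h(v)$ and $\ell(u)\le r(v)$, then $r(u)<e(v)$.*
2. *If $u\prec v$, then $e(u)\le e(v)$.*
3. *A chain whose intervals $p^*$ share a point has at most $5\omega$ members.*
4. *A sequence with strictly decreasing $h$ and strictly increasing $e$, whose intervals $p^*$ share a point, has at most three terms.*

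*Proof.* We work within one level. Let $Z$ consist of all its interval endpoints and two further points to the right of them all.

Process the vertices by decreasing height. For each $v$, choose an inclusion-maximal set $Z_v\subseteq Z$ such that $Z_v$ contains all previously chosen sets and
$$|p(u)\cap Z_v|\le1\quad\text{whenever }h(u)\le h(v).$$
This is possible because the displayed condition weakens as $h(v)$ decreases. By maximality, $Z_v$ contains the two additional points. Let $e(v)$ be the second smallest point of $Z_v\cap[r(v),\infty)$.

If (1) failed, $p(u)$ would contain two points of $Z_v$. For (2), we have $r(u)<r(v)$ by (F), and $Z_v\subseteq Z_u$. For (4), let $v$ be the last term of the sequence. All the values of $e$ in the sequence lie in $Z_v\cap p^*(v)$, which has at most three points.

For (3), let $v_1\prec\dots\prec v_t$ be such a chain. Then every $\ell(v_j)$ lies in $p^*(v_1)$. Call $p(u)$ *low* if $h(u)\le h(v_1)$. By (F), if a low interval $p(u)$ contains $\ell(v_j)$, then $r(u)\le r(v_j)$.

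Let $x_2=e(v_1)$, let $x_1$ be its predecessor in $Z_{v_1}$, and let $x_0$ be the predecessor of $x_1$, if there is one. Let $\rho(x)$ be the largest right endpoint of a low interval containing $x$, if there is one. We claim that every $p(v_j)$ contains one of the at most five points
$$r(v_1),\quad x_1,\quad x_2,\quad \rho(x_0),\quad \rho(x_1).$$

If $\ell(v_j)\le r(v_1)$, then $p(v_j)$ contains $r(v_1)$. The claim is also clear if $\ell(v_j)\in\{x_1,x_2\}$. Otherwise $\ell(v_j)\in(r(v_1),x_2)\setminus Z_{v_1}$. By maximality, some low interval contains both $\ell(v_j)$ and a point of $Z_{v_1}$. We may take this point $x$ to be the nearest one on its side of $\ell(v_j)$. If $x>\ell(v_j)$, then $x\in\{x_1,x_2\}$ and $x\in p(v_j)$. If $x<\ell(v_j)$, then $x\in\{x_0,x_1\}$ and $\rho(x)\in p(v_j)$.

This proves the claim, so the chain is a union of at most five cliques. ∎

For an open interval $S$, define
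$$U(S)=\{v\in V: p^*(v)\subset S\},\qquad y_i(S)=\min\{h(u):u\in V_i,\ S\subset p(u)\},$$
where $\min\emptyset=\infty$. Lemma 6(1) implies the following.

* **(O)** If $v\in U(S)\cap V_i$ and $u\in V_i$ satisfy $\ell(u)\le r(v)$ and $r(u)\ge\sup S$, then $h(v)<h(u)$. In particular, $h(v)<y_i(S)$.

## 5. The decomposition

We build a rooted tree whose *nodes* are open intervals. The root is a bounded interval containing every $p^*(v)$. A node $S$ with $U(S)=\emptyset$ is a leaf. At every other node, we choose a set $B(S)\subset S$ of fewer than $s^{100}$ *pillars*, including $\ell(v)$ for at least one $v\in U(S)$. The children of $S$ are the components of $S\setminus B(S)$. The tree is finite because $U$ shrinks strictly from parent to child.

The pillars will be chosen in Section 6. Everything in this section holds for any choice.

A vertex $v\in U(S)$ is *born at $S$* if it belongs to $U(J)$ for no child $J$ of $S$. Every vertex is born at exactly one node. There are two possibilities.

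* The interval $p(v)$ contains a pillar of $S$. We call $v$ *main*.
* The interval $p(v)$ lies in a child $J$, but $e(v)\ge\sup J$. We call $v$ *extra*, and write $X(J)$ for the set of these vertices.

Since $\binom{100+100s}{100}\ge s^{100}$, we can arrange $B(S)$ in a search tree as in Lemma 5, with $m=100$ and $n=100s$. Thus each child lies in the windows of at most $100$ pillars to its left and at most $100s$ pillars to its right. At most $200s$ depths occur.

### Tracks and groups

Fix a non-leaf node $S$. The *home* of $v\in U(S)$ is the child $J$ with $\inf J<\ell(v)\le\sup J$. Let $Y(J,i)$ be the set of main vertices of $V_i$ born at $S$ with home $J$. Their intervals all contain $\sup J$. Ranks therefore partition $Y(J,i)$ into at most $\omega$ antichains, which we call *tracks*.

For $v$ in a track $T$, let $\hat v$ be the vertex with the largest right endpoint among those $z\in T$ with $\ell(z)\ge\ell(v)$. Then $r(\hat v)\ge r(v)$. Since $T$ is an antichain, we also have $h(\hat v)\le h(v)$.

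Assign $v$ to the pillar of least depth in $[\ell(v),r(\hat v)]$. The vertices assigned to $c$ form the *group* $\Gamma(c)$. Thus
$$c\in[\ell(v),r(\hat v)]\subset W(c)\qquad\text{for every }v\in\Gamma(c).$$

**Lemma 7.** *Let $w\in U(S)$, and let $C$ be a chain of main vertices born at $S$. Suppose that every $u\in C$ satisfies $u\prec w$ and $r(\hat u)>r(w)$, and has a different home from $w$. Then $|C|\le2s(s-1)$.*

*Proof.* We show that $|C\cap V_i|\le2(s-1)$ for each $i$. Let $u_1$ be the first member of $C\cap V_i$, and let $J$ be its home.

If $u\in C\cap V_i$ has a home other than $J$, then $\hat u_1\prec u$. By (F), $r(u)>r(\hat u_1)>r(w)$, so $u$ spans $w$. By (B), there are at most $s-1$ such vertices.

Let $u_1\prec\dots\prec u_t$ be the members of $C\cap V_i$ with home $J$. The sequence $\hat u_1,u_2,\dots,u_t$ has increasing heights and strictly decreasing ranks in $Y(J,i)$. Lemma 3 gives a chain of size $t$ in $Y(J,i)$ that begins with $\hat u_1$ and has all heights less than $h(w)$. Its left endpoints are less than $\ell(w)$, since $J$ lies to the left of the home of $w$. Its right endpoints are at least $r(\hat u_1)>r(w)$, by (F). So all its members span $w$, and $t\le s-1$. ∎

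### Shared and private vertices

Call $u\in\Gamma(c)\cap V_i$ *shared* if both of the following hold.

* **(S1)** There is no child $J$ of $S$ with $\sup J\le c$ and no $w\in U(J)$ such that $u\prec w$.
* **(S2)** There is a chain $u\prec z_1\prec\dots\prec z_s$ in $\Gamma(c)\cap V_i$ with $\beta_{\Gamma(c)}(z_s)\ge\beta_{\Gamma(c)}(u)-s^2$.

In other words, (S1) says that $u\not\prec w$ whenever $w\in U(J)$ for a child $J$ to the left of $c$. All other main vertices are *private*. Let $\Gamma_i(c)$ be the set of private vertices in $\Gamma(c)\cap V_i$.

**Lemma 8.** *Chains in $\Gamma(c)$ have at most $3\omega$ members. Chains in $\Gamma_i(c)$ have at most $5s^2$ members. Chains in $X(J)\cap V_i$ have at most $5\omega$ members.*

*Proof.* Consider a chain in $\Gamma(c)$. If all its intervals contain $c$, it has at most $\omega$ members. Otherwise, let $w$ be its last member with $r(w)<c$. At most $\omega$ members follow $w$, since their intervals contain $c$. At most $\omega$ members have the same home as $w$. Lemma 7 applies to the remaining members. The total is at most $2\omega+2s^2\le3\omega$.

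Now consider a chain in $\Gamma_i(c)$. Suppose that some of its members fail (S1), and let $J$ and $w$ witness the failure for the last of them. Each of these members $u$ satisfies $u\prec w$ and $r(\hat u)\ge c>r(w)$. Those with home $J$ span $w$, so there are at most $s-1$ of them. Lemma 7 applies to the others. Hence at most $2s^2$ members fail (S1).

Let $u_1\prec\dots\prec u_t$ be the members that fail (S2). Then
$$\beta_{\Gamma(c)}(u_{j+s})<\beta_{\Gamma(c)}(u_j)-s^2\qquad\text{whenever }j+s\le t.$$
Ranks in $\Gamma(c)$ lie between $1$ and $3s^3$, so $t\le3s^2$. This proves the second assertion.

The third assertion follows from Lemma 6(3), since $\sup J\in p^*(v)$ for all $v\in X(J)$. ∎

### Types, pools and classes

We use $2s+1$ *types* of vertices, each with its own palette. Each type has associated *pools*, in which ranks are computed.

| Type | Vertices | Pools | Ranks are at most |
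|---|---|---|---|
| $\mathrm{sh}$ | shared vertices of all levels | $\Gamma(c)$ | $3\omega$ |
| $\mathrm{pr}_i$ | private vertices of $V_i$ | $\Gamma_i(c)$ | $5s^2\le3\omega$ |
| $\mathrm{ex}_i$ | extra vertices of $V_i$ | $X(J)\cap V_i$ | $5\omega$ |

A *class* consists of all vertices of one type that have a given rank in one pool of that type. Note that the rank of a shared vertex is computed in its whole group, including the private vertices. The classes are independent sets and partition $V$. We will give each class a single color.

### Interaction with descendants

Let $S=(a,b)$ be any node. A vertex, track, group, pool or class is *old at $S$* if its members were born at a proper ancestor of $S$.

An old main vertex $u\in V_i$ is *exposed at $S$* if $r(u)\in S$ and $h(u)<y_i(S)$. An old group $\Gamma(c)$ is a *left group of $S$* if $c\le a$ and $S\subset W(c)$. Each proper ancestor of $S$ supplies at most $100$ left groups.

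**Lemma 9.**

1. *Distinct left groups of $S$ have distinct pillars. If $\Gamma(c)$ and $\Gamma(c')$ are left groups with $c<c'$, then $\ell(u)<\ell(u')\le a$ for all $u\in\Gamma(c)$ and $u'\in\Gamma(c')$.*
2. *Every vertex exposed at $S$ belongs to a left group of $S$.*
3. *If $u$ is shared and old at $S$, and $u\to w$ for some $w\in U(S)$, then $u$ belongs to a left group of $S$.*

*Proof.* (1) Consider the pillars of proper ancestors whose windows contain $S$. These windows are nested, and each avoids the pillars of the larger ones. For two left groups, the smaller window therefore lies to the right of the other pillar. The assertion follows.

For (2) and (3), let $u\in\Gamma(c)$ be born at $S_0$, and let $J$ be the child of $S_0$ containing $S$. In both cases $p(u)$ meets $J$, so $J\subset W(c)$. It remains to show that $c\le\inf J$.

In (3), this follows from (S1), since $w\in U(J)$.

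In (2), let $u\in V_i$. Since $u$ is main and $r(u)\in J$, the home of $u$ lies to the left of $J$. Hence $\ell(\hat u)\le a$. Since $h(\hat u)\le h(u)<y_i(S)$, the interval $p(\hat u)$ does not contain $S$. Thus $c\le r(\hat u)<b\le\sup J$, and so $c\le\inf J$. ∎

## 6. Choosing the pillars

For a node $S$, define the following sets of classes. They depend only on the choices made at proper ancestors of $S$.

* $\mathcal R_\tau(S)$ consists of the old classes of type $\tau$ with a member starting in $S$.
* For $\tau\in\{\mathrm{sh},\mathrm{pr}_i\}$, the set $\mathcal E_{\tau,i}(S)$ consists of the old classes of type $\tau$ with a member in $V_i$ exposed at $S$.
* $\mathcal I_i(S)$ consists of the old shared classes with a member $u\in V_i$ such that $u\to w$ for some $w\in U(S)$.

**Proposition 10.** *The pillars can be chosen so that, for every node $S$, every $i$, and every $\tau\in\{\mathrm{sh},\mathrm{pr}_i\}$,*
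$$
\begin{gathered}
|\mathcal R_{\mathrm{sh}}(S)|\le400s\omega,\qquad
|\mathcal R_{\mathrm{pr}_i}(S)|\le600\omega,\qquad
|\mathcal R_{\mathrm{ex}_i}(S)|\le20\omega,\\
|\mathcal E_{\tau,i}(S)|\le400\omega,\qquad
|\mathcal I_i(S)|\le1000\omega.
\end{gathered}\tag{$*$}
$$

At the root, all these sets are empty. For the rest of this section, fix a non-leaf node $S=(a,b)$ and assume that $(*)$ holds at $S$ and at its ancestors. Here "old" means old at $S$. Put
$$N=1000\,\omega^2\le s^{16}.$$
To *cut* at a point of $S$ is to include it in $B(S)$. The conclusions of the next two lemmas remain valid when further cuts are added.

**Lemma 11.** *At most $2N^5$ cuts ensure that, for every child $S'$ of $S$ and every $i$, the sets $\mathcal R_{\mathrm{sh}}(S')$, $\mathcal R_{\mathrm{pr}_i}(S')$ and $\mathcal R_{\mathrm{ex}_i}(S')$ contain at most $s\omega$, $\omega$ and $15\omega$ old classes, respectively.*

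*Proof.* By $(*)$, the old main vertices starting in $S$ belong to at most $1000s\omega\le N$ classes. They therefore belong to at most $N$ groups and were born at no more than $N$ nodes. Those born at the same node have the same home, namely the child of that node containing $S$. So they belong to at most $N\omega$ tracks per level, and all their intervals contain $b$.

*Step 1: at most $\omega$ tracks per level.* Fix $i$. For each old main vertex of $V_i$ starting in $S$, label its left endpoint by its track. Order the tracks by putting deeper birth nodes first, and then by decreasing rank.

Take a left-to-right sequence with strictly increasing labels, and straighten it within the sets $Y(J,i)$. Suppose that $u$ precedes $v$ in the resulting sequence and that they belong to different runs. Let $u$ be born at $S_1$. Then $S_1$ is contained in the home of $v$, so $r(v)\ge\sup S_1$. Also $\ell(v)<b\le r(u)$. Applying (O) to $u\in U(S_1)$ gives $h(u)<h(v)$.

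The straightened sequence is therefore a chain whose intervals contain $b$, so it has at most $\omega$ terms. Apply Lemma 4 and cut at the selected points. Over all levels, this takes at most $s\cdot\omega\cdot N\omega\le N^3$ cuts. In each resulting piece of $S$, at most $\omega$ old tracks per level have a member starting there.

*Step 2: one group per track.* Order an old track with home $J$ by left endpoints. The values $r(\hat v)$ are non-increasing along it. Among the pillars of its birth node, those in $[\ell(v),r(\hat v)]$ are exactly those in $[\sup J,r(\hat v)]$. These sets of pillars decrease along the track. Hence the members assigned to any one group are consecutive.

For each old track $T$ and old group $\Gamma$, cut at the first left endpoint of $T\cap\Gamma$ in $S$, if there is one. This takes at most $sN\omega\cdot N\le N^3$ cuts. There are now at most $3N^3$ pieces. The members of an old track that start in one piece all belong to the same group.

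*Step 3: from tracks to classes.* Fix one of these pieces $P$. For an old pool $Y$ of shared or private type, let $t(Y)$ be the number of tracks with a member that belongs to $Y$ and starts in $P$. By Steps 1 and 2,
$$\sum_{Y\text{ of type }\mathrm{sh}}t(Y)\le s\omega,\qquad \sum_{Y\text{ of type }\mathrm{pr}_i}t(Y)\le\omega.$$

Tracks are antichains. So a chain in $Y$ whose members all start in $P$ has at most $t(Y)$ members. Label the left endpoints of $Y$ in $P$ by $-\beta_Y$. By Lemmas 3 and 4, at most $3\omega\,t(Y)$ further cuts ensure that at most $t(Y)$ of these labels occur in each subpiece of $P$.

Doing this for all $Y$ and $P$ gives the required bounds for the shared and private types. It takes at most $3N^3\cdot3\omega\cdot2s\omega\le N^5$ cuts.

*Step 4: extra vertices.* Fix $i$. An old extra vertex $v\in V_i$ starting in $S$ belongs to $X(J)$ for some node $J\supseteq S$. Hence $b\in p^*(v)$. Label the left endpoints of these vertices by their classes. Order the classes by putting deeper nodes $J$ first, and then by decreasing rank.

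Straighten a left-to-right sequence with strictly increasing labels within the pools $X(J)\cap V_i$. By Lemma 6(3), every subsequence of the result with increasing heights has at most $5\omega$ terms.

A subsequence with decreasing heights contains at most one vertex from each run. Moreover, $e$ increases strictly along it. Indeed, if $u\in X(J')$ and $v\in X(J)$, where $J'$ is a proper descendant of $J$, then $u\in U(J)$, and so $e(u)<\sup J\le e(v)$. By Lemma 6(4), such a subsequence has at most three terms.

By the Erdős–Szekeres theorem, the whole sequence has at most $15\omega$ terms. Lemma 4 now gives the required bound, using at most $s\cdot15\omega\cdot20\omega\le N^2$ cuts over all levels.

The four steps use at most $N^5+2N^3+N^2\le2N^5$ cuts. ∎

**Lemma 12.** *At most $N^2$ cuts ensure that, for every child $S'$ of $S$, every $i$ and every $\tau\in\{\mathrm{sh},\mathrm{pr}_i\}$, the set $\mathcal E_{\tau,i}(S')$ contains at most $3\omega$ old classes.*

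*Proof.* Fix $i$ and $\tau$, and let $D$ be the set of vertices of type $\tau$ in $V_i$ that are exposed at $S$.

For each left group $\Gamma(c)$ of $S$, let $Y_c$ be the corresponding pool of type $\tau$, namely $\Gamma(c)$ or $\Gamma_i(c)$. Label every $v\in Y_c$ by $(c,-\beta_{Y_c}(v))$, and order the labels lexicographically. By Lemma 9(2), every member of $D$ has a label. By $(*)$, at most $400\omega$ labels occur on $D$.

Call a sequence of labeled vertices *ascending* if both its heights and its labels increase strictly. By Lemma 9(1), straightening an ascending sequence with $\kappa=h$ gives a chain. This chain has the same length and first term, and all its left endpoints are at most $a$.

*Claim: every ascending sequence $u_1,\dots,u_t$ in $D$ has $t\le3\omega$.*

If $\tau=\mathrm{pr}_i$, the straightened chain lies in $V_i$. By (F), its right endpoints are at least $r(u_1)>a$. So it is a clique, and $t\le\omega$.

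Now let $\tau=\mathrm{sh}$. Call a vertex *safe* if it is the last member of an $s$-element chain whose right endpoints all exceed $a$. By (B), if $z$ is safe and $z\preceq w$, then $r(w)>a$. An ascending sequence that begins with a safe vertex therefore straightens to a clique, and so has at most $\omega$ terms.

Put $d=s^2+1$, and suppose that $t>\omega+sd$. If
$$u_1\prec u_{1+d}\prec\dots\prec u_{1+sd},$$
then $u_{1+sd}$ is safe. The ascending sequence $u_{1+sd},\dots,u_t$ has more than $\omega$ terms, a contradiction.

Thus $u_j\not\prec u_{j+d}$ for some $j$ with $j+d\le1+sd$. This means that $\ell(u_j)>\ell(u_{j+d})$. By Lemma 9(1), the vertices $u_j,\dots,u_{j+d}$ belong to one group $\Gamma$. Apply (S2) to $u_j$, obtaining $z_1,\dots,z_s$. By (F), the vertex $z_s$ is safe. Furthermore,
$$\beta_\Gamma(z_s)\ge\beta_\Gamma(u_j)-s^2>\beta_\Gamma(u_{j+d}).$$
In particular, $u_{j+d}\not\prec z_s$. Since $\ell(z_s)>\ell(u_j)>\ell(u_{j+d})$, it follows that $h(z_s)<h(u_{j+d})$. So $z_s,u_{j+d},\dots,u_t$ is ascending, begins with a safe vertex, and has more than $\omega$ terms. This is again a contradiction.

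Hence $t\le\omega+sd=2\omega+s\le3\omega$, which proves the claim.

Apply Lemma 4 to the heights of the vertices in $D$. It selects at most $1200\omega^2$ heights. For each selected height $y$, cut at
$$x(y)=\max\{r(z):z\in D,\ h(z)\le y\}.$$

Let $S'$ be a child of $S$, and let $D'$ be the set of old vertices of type $\tau$ in $V_i$ exposed at $S'$. Since $y_i(S')\le y_i(S)$, we have $D'\subseteq D$.

Suppose that $h(u)\le y\le h(u')$ for some $u,u'\in D'$ and some selected height $y$. Let $z$ attain $x(y)$. Then $r(z)$ is a pillar and $r(z)\ge r(u)>\inf S'$, so $r(z)\ge\sup S'$. Since $\ell(z)\le a$, we get $S'\subset p(z)$. Thus $y_i(S')\le h(z)\le h(u')$, contradicting the fact that $u'$ is exposed at $S'$.

The heights of $D'$ therefore lie in an interval avoiding the selected heights. So $D'$ meets at most $3\omega$ classes. Over all $i$ and $\tau$, we used at most $2400s\omega^2\le N^2$ cuts. ∎

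**Proof of Proposition 10.** Let $B(S)$ consist of:

* the cuts from Lemmas 11 and 12;
* for each $i$ and each $C\in\mathcal I_i(S)$, the point $\max\{r(v):v\in C\cap V_i\}$, if it lies in $S$;
* the left endpoint of one vertex of $U(S)$.

Then $|B(S)|\le2N^5+N^2+N+1\le N^6\le s^{96}$, so this choice is admissible. Let $S'$ be a child of $S$.

*The sets $\mathcal R$.* If a member of a group $\Gamma(c)$ born at $S$ starts in $S'$, then $S'\subset W(c)$ and $c$ lies to the right of $S'$. There are at most $100s$ such groups. An extra vertex born at $S$ and starting in $S'$ belongs to $X(S')$. Lemmas 8 and 11 give
$$
\begin{aligned}
|\mathcal R_{\mathrm{sh}}(S')|&\le s\omega+100s\cdot3\omega\le400s\omega,\\
|\mathcal R_{\mathrm{pr}_i}(S')|&\le\omega+100s\cdot5s^2\le600\omega,\\
|\mathcal R_{\mathrm{ex}_i}(S')|&\le15\omega+5\omega=20\omega.
\end{aligned}
$$

*The sets $\mathcal E$.* By Lemma 9(2), the classes of $\mathcal E_{\tau,i}(S')$ born at $S$ come from at most $100$ groups. Lemmas 8 and 12 give
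$$|\mathcal E_{\tau,i}(S')|\le3\omega+100\cdot3\omega\le400\omega.$$

*The sets $\mathcal I$.* Fix $i$. By Lemmas 8 and 9(3), at most $300\omega$ classes of $\mathcal I_i(S')$ are born at any one node.

Say that a proper ancestor $S_0$ of $S$ *covers* $S'$ if some shared vertex $v\in V_i$ born at $S_0$ belongs to a left group of $S'$ and satisfies $r(v)\ge\sup S'$.

Every old class $C\in\mathcal I_i(S')$ is born at a node that covers $S'$. Indeed, $C$ lies in a left group of $S'$ by Lemma 9(3). The largest right endpoint of $C\cap V_i$ exceeds $\inf S'$. Since $C\in\mathcal I_i(S)$, this endpoint is either in $B(S)$ or outside $S$. So it is at least $\sup S'$.

If no node covers $S'$, then $|\mathcal I_i(S')|\le300\omega$. Otherwise, let $S_0$ be the deepest node that covers $S'$, with witness $v$. Apply (S2) to $v$, obtaining $z_1\prec\dots\prec z_s$. These vertices lie in the same left group as $v$, and (F) gives $r(z_j)>r(v)$. Hence all their intervals contain $S'$. By (B) and (O),
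$$h(w)<h(z_s)<y_i(S_0)\qquad\text{for every }w\in U(S').$$

Now let $u\in V_i$ be a shared vertex born at a proper ancestor of $S_0$, with $u\to w$ for some $w\in U(S')$. Then $h(u)<h(z_s)$ and $\ell(u)<r(z_s)$. Applying (O) to $z_s\in U(S_0)$ shows that $r(u)<\sup S_0$. Also $r(u)\ge\ell(w)>\inf S_0$ and $h(u)<y_i(S_0)$. So $u$ is exposed at $S_0$.

Every class of $\mathcal I_i(S')$ is therefore born at $S$, is born at $S_0$, or belongs to $\mathcal E_{\mathrm{sh},i}(S_0)$. Hence
$$|\mathcal I_i(S')|\le300\omega+300\omega+400\omega=1000\omega.$$
This proves $(*)$ at $S'$ and completes the induction. ∎

## 7. The coloring

Choose the pillars as in Proposition 10. Use disjoint palettes of size $2000s\omega$ for the type $\mathrm{sh}$, size $2000\omega$ for each type $\mathrm{pr}_i$, and size $25\omega$ for each type $\mathrm{ex}_i$. This is $4025\,s\omega$ colors in total.

Process the nodes from the root downward. At a node $S$, color the classes born at $S$ as follows.

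* **Type $\mathrm{sh}$.** Forbid the colors of the classes in $\mathcal R_{\mathrm{sh}}(S)\cup\bigcup_i\mathcal I_i(S)$. At least $600s\omega=200s\cdot3\omega$ colors remain. Use a different remaining color for each pair (depth of the pillar, rank).
* **Type $\mathrm{pr}_i$.** Forbid the colors of the classes in $\mathcal R_{\mathrm{pr}_i}(S)\cup\mathcal E_{\mathrm{pr}_i,i}(S)$. At least $1000\omega=200s\cdot5s^2$ colors remain. Again use a different remaining color for each pair (depth of the pillar, rank).
* **Type $\mathrm{ex}_i$.** Forbid the colors of the classes in $\mathcal R_{\mathrm{ex}_i}(S)$. At least $5\omega$ colors remain. Use a different remaining color for each rank.

We check that the coloring is proper. It suffices to consider two vertices of the same type $\tau$.

Suppose that they are born at the same node and receive the same color. Then they belong to the same class, or their intervals lie in disjoint windows, or their intervals lie in different children. In each case they are nonadjacent. Vertices born at incomparable nodes have disjoint intervals, so they are also nonadjacent.

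It remains to consider adjacent vertices $u$ and $w$, where $w$ is born at $S$ and $u$ is old at $S$. We show that the color of $u$ is forbidden at $S$.

If $w\to u$, then $\ell(u)\in p(w)\subset S$, so the class of $u$ belongs to $\mathcal R_\tau(S)$. Suppose instead that $u\to w$, and let $u\in V_i$.

* If $\tau=\mathrm{sh}$, then the class of $u$ belongs to $\mathcal I_i(S)$.
* If $\tau=\mathrm{pr}_i$, then $\ell(w)<r(u)<r(w)$ by (F), and $h(u)<h(w)<y_i(S)$ by (O). So $u$ is exposed at $S$, and its class belongs to $\mathcal E_{\mathrm{pr}_i,i}(S)$.
* If $\tau=\mathrm{ex}_i$, then $u\in X(J)$ for some node $J$, and $J\supseteq S$ because $p(u)$ meets $S$. Thus $e(u)\ge\sup J\ge\sup S>e(w)$. This contradicts Lemma 6(2), so this case cannot occur.

Each of the $s^2$ blocks thus has a proper coloring with $4025\,s\omega$ colors. Using disjoint colors for different blocks gives a proper coloring of the whole family with $4025\,s^3\omega=4025\,s^6$ colors. This completes the proof of Theorem 1. ∎

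## References

1. J. Davies, *Improved bounds for colouring circle graphs*, Proc. Amer. Math. Soc. 150 (2022). arXiv:2107.03585.
2. J. Davies, T. Krawczyk, R. McCarty and B. Walczak, *Grounded L-graphs are polynomially χ-bounded*, Discrete Comput. Geom. 70 (2023). arXiv:2108.05611.
3. J. Davies and R. McCarty, *Circle graphs are quadratically χ-bounded*, Bull. London Math. Soc. 53 (2021).
4. V. Jelínek and M. Töpfer, *On grounded L-graphs and their relatives*, Electron. J. Combin. 26 (2019), P3.17.
5. A. Kostochka, *On upper bounds for the chromatic numbers of graphs* (in Russian), Trudy Inst. Mat. (Novosibirsk) 10 (1988).
6. T. Krawczyk and B. Walczak, *On-line approach to off-line coloring problems on graphs with geometric representations*, Combinatorica 37 (2017).
7. S. McGuinness, *On bounding the chromatic number of L-graphs*, Discrete Math. 154 (1996).
8. M. Middendorf and F. Pfeiffer, *The max clique problem in classes of string-graphs*, Discrete Math. 108 (1992).
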